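\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),leftmargin=*}
\allowdisplaybreaks[2]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\rX}{\mathrm X}
\newcommand{\rY}{\mathrm Y}
\newcommand{\rV}{\mathrm V}
\newcommand{\rK}{\mathrm K}
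\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dH}{\operatorname{div}_{\rH}}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\LH}{\Delta_{\rH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Global large solutions with physical vacuum]{Global large solutions of the free-boundary compressible primitive equations with physical vacuum at low Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible primitive equations, free boundary, physical vacuum, global existence, large data, anelastic approximation, low Mach number limit}

\begin{document}
\begin{abstract}
It is shown that a three-dimensional viscous hydrostatic atmosphere with a physical vacuum free boundary has a unique global strong solution for initial velocities of any size, once the Mach number is small enough. The data may be ill-prepared, the full viscous stress is kept, and all adiabatic exponents $1<\gamma<3$ are allowed, under a mild bound on the ratio of the viscosities. The solutions decay exponentially and, up to acoustic waves, converge uniformly in time to a solution of the anelastic primitive equations with a density that vanishes at the top. The central step is an analogue of the Cao--Titi theorem for this stratified limit system. It rests on a resolvent estimate for the pressure, which is here of the same order as the velocity gradient.
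\end{abstract}
\maketitle

\section{Introduction}

In hydrostatic models of the atmosphere, the pressure at a point is the weight of the air above it, see \cite{LTW}. For a polytropic gas with exponent $\gamma>1$, this fixes the vertical density profile. In suitable units it is
\[
 \varrho=(H-z)^{1/(\gamma-1)},
\]
where $H$ is the height at which the atmosphere ends. The graph of $H$ moves with the flow and is a physical vacuum boundary. For the resulting free boundary problem, Z\"ochling \cite{Z} constructed local smooth solutions when $\gamma=2$ and the data satisfy compatibility conditions of all orders. Liu, Titi, and Xin \cite{LTX} obtained global solutions near the state of rest for a model in which the transformed viscosity is linearized.

Atmospheric winds are not small on the viscous scale. They are small only in comparison with the speed of sound. For the incompressible primitive equations, the theorem of Cao and Titi \cite{CT} gives global strong solutions at every Reynolds number. The purpose of this article is to prove a counterpart for the stratified compressible atmosphere with a free top.

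Our main result, Theorem~\ref{thm:main}, states that data of arbitrary size $R$ generate a unique global strong solution whenever the Mach number $\eps$ is below a threshold $\eps_0(R)$. No symmetry and no compatibility conditions are imposed, and acoustic waves of size $R$ may be present. The solution returns to rest exponentially. As $\eps\to0$, its non-acoustic part converges on the whole time axis to a solution of the anelastic primitive equations, see Theorem~\ref{thm:limit}. These equations are globally well-posed for all $\rH^1$ data by Theorem~\ref{thm:anelastic}. To our knowledge, global existence for large data was not known for either system.

The proof has three parts. The first concerns the limit system. The proofs of global regularity for constant density \cite{CT,Ko,KZ,HK} use that the vertical average defining the constraint is compatible with the horizontal viscosity. Stratification destroys this property, and the pressure acquires a nonlocal part of the same order as the velocity gradient. We estimate the pressure by duality, through an ordinary differential equation in $z$ whose normalized solutions are bounded uniformly in all frequencies. This closes a critical $\rL^3$ estimate. A multiplier adapted to the vacuum then controls the vertical shear.

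The second part is an energy inequality for the free boundary problem that is uniform in $\eps$ and linear in the highest norm. The derivative loss treated in \cite{Z} by Nash-Moser iteration is avoided by testing momentum with the density profile, a multiplier that also appears in \cite{Z}. We use it to derive a damped transport equation for the slope of the surface, in the spirit of the density estimates of Matsumura and Nishida \cite{MN}. In the third part, we bound the exponent in this inequality by passing to the limit $\eps\to0$. The acoustic waves are filtered by the method of Schochet \cite{S}. Their resonant interactions are one-dimensional, as in the work of Gallagher \cite{G}, Masmoudi \cite{M1}, and Danchin \cite{D} on the periodic compressible Navier-Stokes equations.

The closest earlier result on global large solutions is due to Liu and Titi \cite{LT1}. It concerns well-prepared data on a fixed domain without gravity, where the limit density is constant and the Cao--Titi theory is available. Ill-prepared data in that setting were studied in \cite{LT2}. Gravity was included by Mu \cite{Mu}, for local solutions on a fixed domain without vacuum. For the non-hydrostatic equations, the anelastic limit was derived in \cite{M2,FMNS}, and strong solutions of the anelastic system with a physical vacuum profile were constructed in \cite{LT3}, globally in three dimensions for small data.

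At fixed Mach number and on fixed domains, strong solutions of the compressible primitive equations exist locally in time or near equilibrium \cite{LT4,HIRZ}. Large data are covered in two dimensions without gravity by Hieber, Jiu, Ma, and Z\"ochling \cite{HJMZ}, and weak solutions in three dimensions are the subject of \cite{Weak}.

Section~\ref{sec:setting} introduces the equations, and Section~\ref{sec:main} contains the results. Section~\ref{sec:transformation} fixes the domain and collects product estimates. The anelastic system is treated in Section~\ref{sec:anelastic}, and the uniform estimates are proved in Section~\ref{sec:uniform}. Section~\ref{sec:existence} completes the proofs.

\section{Setting of the problem}\label{sec:setting}

Let $\T=\R/\mathbb Z$. The gas occupies
\[
 \Omega_H(t)=\{(x,z)\mid x\in\T^2,\ 0<z<H(x,t)\},
\]
and $\Omega=\T^2\times(0,1)$ is the domain at rest. The operators $\nH$, $\dH$ and $\LH$ act in $x$, while $\nabla$ is the full gradient. We use $(\nH v)_{ij}=\partial_{x_j}v_i$ and take the divergence of a matrix row by row. The horizontal stress is given by
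\[
 S(A)=\mu(A+A^\top)+(\mu'-\mu)(\tr A)I_2 .
\]
When the Mach and Froude numbers are both of order $\eps\in(0,1]$, the density $\varrho$, the pressure $p$, the horizontal velocity $v$ and the vertical velocity $w$ satisfy in $\Omega_H(t)$
\begin{equation}\label{eq:physical}
 \left\{\begin{aligned}
 \varrho_t+\dH(\varrho v)+(\varrho w)_z&=0,\\
 \varrho(v_t+v\cdot\nH v+wv_z)+\eps^{-2}\nH p&=\dH S(\nH v)+\nu v_{zz},\\
 p_z=-\varrho\ \text{ and }\ p&=\tfrac{\gamma-1}{\gamma}\varrho^\gamma,
 \end{aligned}\right.
\end{equation}
with $H(0)=H_0$ and $v(0)=v_0$. The boundary conditions are
\begin{equation}\label{eq:boundary}
 \left\{\begin{aligned}
 &p=0,\quad w=H_t+v\cdot\nH H,\quad \nu v_z=S(\nH v)\nH H&&\text{at }z=H,\\
 &w=0,\quad v_z=0&&\text{at }z=0.
 \end{aligned}\right.
\end{equation}
For $\eps=1$, $\nu=\mu$ and $\gamma=2$, this is the problem of \cite{Z}, up to the unit of density. We abbreviate
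\[
 \alpha=\frac1{\gamma-1},\quad d=1-z,\quad r=d^\alpha,\quad
 \sigma^2=\int_0^1r\dd z=\frac1{\alpha+1}
 \ \text{ and }\ \lambda=\mu+\mu',
\]
with $\sigma>0$. Hydrostatic balance and the vacuum condition give
\begin{equation}\label{eq:density}
 \varrho=(H-z)^\alpha\ \text{ and }\ \nH p=\varrho\nH H.
\end{equation}

As $\eps\to0$, one expects $H\to1$ and $\varrho\to r$. The formal limit is the system of anelastic primitive equations
\begin{equation}\label{eq:anelastic}
 \left\{\begin{aligned}
 r(v_t+v\cdot\nH v+wv_z+\nH\pi)&=\mu\LH v+\mu'\nH\dH v+\nu v_{zz}&&\text{in }\Omega,\\
 \dH(rv)+(rw)_z=0\ \text{ and }\ \pi_z&=0&&\text{in }\Omega,\\
 w=0\ \text{ and }\ v_z&=0&&\text{at }z=0,1.
 \end{aligned}\right.
\end{equation}
To describe its constraint, we define
\[
 \av f=\frac1{\sigma^2}\int_0^1rf\dd z,\quad
 (\mathcal If)(z)=\frac1{r(z)}\int_z^1(rf)(s)\dd s,\quad
 \QQ V=\nH\LH^{-1}\dH\av V
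 \ \text{ and }\ \PP=1-\QQ.
\]
The constraint and the boundary conditions for $w$ are equivalent to $\PP v=v$ and $w=\mathcal I\dH v$. The field $\QQ V$ is independent of $z$ and carries the acoustic waves.

\section{Main results}\label{sec:main}

We write $\|\cdot\|_p$ for the norm of $\rL^p(\Omega)$, and $|\cdot|_s$ and $(\cdot,\cdot)_s$ for the norm and inner product of $\rH^s(\T^2)$. With $\Lambda=(1-\LH)^{1/2}$, the spaces $\rX^s$ and $\rY^s$ of $\R^2$-valued functions on $\Omega$ are defined by the norms
\[
 \|V\|_{\rX^s}=\|\sqrt r\,\Lambda^sV\|_2\ \text{ and }\ \|V\|_{\rY^s}=\|\Lambda^sV\|_{\rH^1(\Omega)}.
\]
The inner product of $\rX^0$ is $(f,g)_r=\int_\Omega rf\cdot g$. The projections $\PP$ and $\QQ$ are orthogonal in $\rX^s$ and bounded on $\rY^s$. We represent a pair $(H,v)$ by
\begin{equation}\label{eq:unknowns}
 \eta=\eps^{-1}\log H\ \text{ and }\ V(x,z,t)=v(x,zH(x,t),t),\quad (x,z)\in\Omega.
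\end{equation}
Throughout the article, the viscosities are fixed and satisfy
\begin{equation}\label{eq:viscosity}
 \mu,\nu>0\ \text{ and }\ 0\leq\mu'<(16+12\sqrt2)\mu.
\end{equation}

\begin{asu}[Data of size $R$]\label{asu:data}
The initial values $(\eta_0,V_0)$ of \eqref{eq:unknowns} satisfy
\[
 |\eta_0|_3+\eps|\eta_0|_4+\|V_0\|_{\rX^3}+\|V_0\|_{\rH^1(\Omega)}\leq R,\quad
 \int_{\T^2}H_0^{\alpha+1}=1\ \text{ and }\ \int_\Omega H_0^{\alpha+1}rV_0=0.
\]
\end{asu}

The two integral conditions only fix the unit of height and the Galilean frame. A strong solution on $[0,T]$ is a pair with
\[
 \eta\in\rL^\infty(0,T;\rH^4)\cap\rH^1(0,T;\rH^3)\ \text{ and }\
 V\in\rL^\infty(0,T;\rX^3)\cap\rL^2(0,T;\rY^3\cap\rH^2(\Omega)^2)\cap\rH^1(0,T;\rX^0)
\]
that satisfies \eqref{eq:physical} and \eqref{eq:boundary} almost everywhere. Here $\varrho$ is given by \eqref{eq:density}, and $w$ is determined by the continuity equation.

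\begin{thm}\label{thm:main}
Let $1<\gamma<3$. There is $\beta>0$, and for every $R>0$ there are $\eps_0,C_R>0$, with the following property. If $0<\eps\leq\eps_0$ and the data satisfy Assumption~\ref{asu:data}, then \eqref{eq:physical} subject to \eqref{eq:boundary} has a unique strong solution on every interval $[0,T]$. It satisfies
\begin{equation}\label{eq:main}
 \sup_{t\geq0}e^{\beta t}\bigl(|\eta|_3^2+\eps^2|\eta|_4^2+\|V\|_{\rX^3}^2\bigr)
 +\int_0^\infty e^{\beta t}\bigl(|\eta|_4^2+\|V\|_{\rY^3}^2\bigr)\dd t\leq C_R.
\end{equation}
\end{thm}

For the limit system we set $\rV=\PP\rH^1(\Omega)^2$. A solution of \eqref{eq:anelastic} is called strong if it belongs to $\rC([0,T];\rV)\cap\rL^2(0,T;\rH^2(\Omega)^2)\cap\rH^1(0,T;\rX^0)$.

\begin{thm}\label{thm:anelastic}
Let $\gamma>1$ and let $v_0\in\rV$ satisfy $\int_\Omega rv_0=0$. Then \eqref{eq:anelastic} has a unique global strong solution with $v(0)=v_0$, and for some $\beta>0$ independent of $v_0$,
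\[
 \sup_{t\geq0}e^{\beta t}\|v\|_{\rH^1}^2+\int_0^\infty e^{\beta t}\|v\|_{\rH^2}^2\dd t\leq C(\|v_0\|_{\rH^1}).
\]
If in addition $v_0\in\rX^3$, then
\begin{equation}\label{eq:anelastic-high}
 \sup_{t\geq0}\|v\|_{\rX^3}^2+\int_0^\infty\|v\|_{\rY^3}^2\dd t\leq C(\|v_0\|_{\rH^1}+\|v_0\|_{\rX^3}).
\end{equation}
Here $C(\cdot)$ denotes an increasing function.
\end{thm}

\begin{thm}\label{thm:limit}
Let $(\eta^\eps,V^\eps)$ be solutions from Theorem~\ref{thm:main} with a fixed $R$, and suppose that $\PP V_0^\eps\to v_0$ in $\rX^0$ as $\eps\to0$. Let $v$ be the solution of \eqref{eq:anelastic} with initial value $v_0$. Then
\[
 \PP V^\eps\to v\quad\text{in }\rL^\infty(0,\infty;\rX^2)\cap\rL^2(0,\infty;\rY^2),
\]
and $(\eta^\eps,\QQ V^\eps)\rightharpoonup0$ in $\rL^2(0,\infty;\rH^4)$. If $(\eta_0^\eps,\QQ V_0^\eps)\to0$ in $\rL^2(\T^2)$, then $(\eta^\eps,\QQ V^\eps)\to0$ strongly in $\rL^\infty(0,\infty;\rH^2)\cap\rL^2(0,\infty;\rH^3)$.
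\end{thm}

\begin{rem}
Theorem~\ref{thm:main} applies, for example, to $H_0=1$ and every $v_0\in\rH^3(\Omega)^2$ with zero momentum. Since the viscosities are fixed, $R$ plays the role of the Reynolds number. The threshold $\eps_0$ comes from a compactness argument and is not explicit. The restriction $\gamma<3$ means $r'\in\rL^2(0,1)$ and is needed only for the height identity \eqref{eq:height-identity}. The upper bound in \eqref{eq:viscosity}, approximately $\mu'<32.97\mu$, enters only in Section~\ref{sec:L3}. The Stokes hypothesis corresponds to $\mu'=\mu/3$, and \cite{LT1} assumes $\mu'<4\mu$.
\end{rem}

\section{Transformation to the fixed domain}\label{sec:transformation}

We use the stretched coordinate of \eqref{eq:unknowns}, as in \cite{LTX}, and set
\[
 h=\log H=\eps\eta,\quad m=H^{\alpha+1},\quad \widetilde V=V-\av V
 \ \text{ and }\ \nH^hV=\nH V-zV_z\otimes\nH h.
\]
The mass density on $\Omega$ is $mr$, and $\nH v$ becomes $\nH^hV$. We define $W$ by $w(x,zH,t)=HW+z(H_t+V\cdot\nH H)$. The continuity equation and the conditions for $w$ turn into
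\[
 (mr)_t+\dH(mrV)+(mrW)_z=0\ \text{ and }\ W|_{z=0,1}=0.
\]
By integration in $z$, they are equivalent to $m_t+\dH(m\av V)=0$ together with
\begin{equation}\label{eq:W}
 W=\mathcal I\bigl(\dH\widetilde V+(\alpha+1)\widetilde V\cdot\nH h\bigr).
\end{equation}
The remaining boundary conditions are the natural ones for the symmetric form
\[
 a_h(V,\varphi)=\int_\Omega H\bigl[S(\nH^hV):\nH^h\varphi+\nu H^{-2}V_z\cdot\varphi_z\bigr].
\]
For $h=0$, horizontal integration by parts reduces it to
\[
 a(V,\varphi)=\int_\Omega\bigl[\mu\nH V:\nH\varphi+\mu'\dH V\dH\varphi+\nu V_z\cdot\varphi_z\bigr].
\]
We test momentum with $\varphi/m$ and put $b_h(V,\varphi)=a_h(V,\varphi/m)-a(V,\varphi)$. The transformed problem is
\begin{equation}\label{eq:transformed}
 \left\{\begin{aligned}
 h_t+\av V\cdot\nH h+\sigma^2\dH\av V&=0,\\
 (V_t+V\cdot\nH V+WV_z+\eps^{-2}H\nH h,\varphi)_r+a(V,\varphi)+b_h(V,\varphi)&=0
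 \end{aligned}\right.
\end{equation}
for all $\varphi\in\rH^1(\Omega)^2$.

We collect some estimates. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim$ depend only on $\gamma,\mu,\mu',\nu$. Compactness of $\rH^1(\Omega)\subset\rL^2(\Omega)$ gives, for every $\varsigma>0$,
\begin{equation}\label{eq:poincare}
 \|f\|_2\leq\varsigma\|\nabla f\|_2+C_\varsigma\|\sqrt rf\|_2
 \ \text{ and }\ \|f\|_{\rH^1}\lesssim\|\nabla f\|_2+\Bigl|\int_\Omega rf\Bigr|.
\end{equation}
Since $r$ is decreasing, the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:I}
 |\mathcal If|\leq\sqrt d\,\|f\|_{\rL^2_z}\ \text{ and }\ \sqrt r\,|\mathcal If|\leq\sqrt d\,\|\sqrt rf\|_{\rL^2_z}.
\end{equation}
We regard functions on $\Omega$ as functions on $\T^2$ with values in Hilbert spaces of functions of $z$. The Sobolev embeddings, Ladyzhenskaya's inequality $\|f\|_{\rL^4(\T^2)}^2\lesssim|f|_0|f|_1$ and the product estimate
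\[
 |fg|_s\lesssim|f|_2|g|_s+|f|_s|g|_2,\quad s=2,3,4,
\]
remain valid for such functions, with any bounded bilinear map as product. We apply this to
\[
 N(V_1,V_2)=V_1\cdot\nH V_2+(\mathcal I\dH\PP V_1)\,\partial_zV_2,
\]
noting that $\dH\PP V=\dH\widetilde V$. Using \eqref{eq:I} and $\rH^1_z\subset\rL^\infty_z$, we obtain
\begin{equation}\label{eq:N}
 \|N(V_1,V_2)\|_{\rX^3}\lesssim\|V_1\|_{\rY^2}\|V_2\|_{\rY^3}+\|V_1\|_{\rY^3}\|V_2\|_{\rY^2}
 \ \text{ and }\ \|N(V,V)\|_{\rX^0}\lesssim\|V\|_{\rX^3}\|V\|_{\rH^1}.
\end{equation}
The integrand of $b_h$ is bilinear in $\nabla V$ and $(\varphi,\nabla\varphi)$. Its coefficients are polynomials in $z$ and entire functions of $(h,\nH h)$ that vanish at $(0,0)$. Hence, for $|h|_3\leq1$,
\begin{equation}\label{eq:b}
 |b_h(V,\varphi)|\lesssim|h|_3\|V\|_{\rH^1}\|\varphi\|_{\rH^1}
 \ \text{ and }\
 |b_h(V,\Lambda^6\varphi)|\lesssim\bigl(|h|_3\|V\|_{\rY^3}+|h|_4\|V\|_{\rY^2}\bigr)\|\varphi\|_{\rY^3}.
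\end{equation}

\section{Global solutions of the anelastic primitive equations}\label{sec:anelastic}

\subsection{The linear problem and local solutions}
The form $a$ with domain $\rV$ is symmetric, nonnegative, densely defined and closed in $\PP\rX^0$. For $v_0\in\rV$ and $F\in\rL^2(0,T;\rX^0)$, the spectral theorem thus gives a unique $v\in\rH^1(0,T;\rX^0)\cap\rC([0,T];\rV)$ with
\begin{equation}\label{eq:linear}
 (v_t,\varphi)_r+a(v,\varphi)=(F,\varphi)_r\ \text{ for }\varphi\in\rV\ \text{ and }\ v(0)=v_0.
\end{equation}
We define the mean-free pressure by
\begin{equation}\label{eq:pi}
 \pi=\frac\lambda{\sigma^2}\dH\int_0^1v\dd z+\LH^{-1}\dH\av F.
\end{equation}
After adding $(\nH\pi,\varphi)_r$ on the left, \eqref{eq:linear} also holds for gradients of functions of $x$, and hence for all $\varphi\in\rH^1(\Omega)^2$. Testing \eqref{eq:linear} with horizontal Fourier truncations of $-\LH v$ controls $\nabla\nH v$, and the equation then controls $v_{zz}$. Thus $v_z|_{z=0,1}=0$ and, if $\int_\Omega rv=0$,
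\begin{equation}\label{eq:elliptic}
 \|v\|_{\rH^2}\lesssim\|v_t\|_{\rX^0}+\|F\|_{\rX^0}.
\end{equation}
System \eqref{eq:anelastic} is \eqref{eq:linear} with $F=-N(v,v)$. For constant density, the first term in \eqref{eq:pi} would vanish. Its presence is the main difficulty of this section.

Let now $v_0\in\rV\cap\rX^3$ and $\int_\Omega rv_0=0$. For $T\leq1$, the energy estimate bounds the solution of \eqref{eq:linear} in $\rC([0,T];\rX^3)\cap\rL^2(0,T;\rY^3)$ by $C(\|v_0\|_{\rX^3}+\|F\|_{\rL^1(0,T;\rX^3)})$. The solution with $F=0$ is small in $\rL^2(0,T;\rY^3)$ for small $T$. By \eqref{eq:N}, the contraction principle in this space gives a solution of \eqref{eq:anelastic}. It extends to a maximal interval $[0,T^*)$, and $T^*<\infty$ is possible only if $\int_0^{T^*}\|v\|_{\rY^3}^2=\infty$. The second bound in \eqref{eq:N} shows that the solution is strong. It preserves $\int_\Omega rv=0$, and the energy identity gives
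\begin{equation}\label{eq:energy0}
 \sup_{t<T^*}\|v\|_{\rX^0}^2+\int_0^{T^*}\|v\|_{\rH^1}^2\dd t\lesssim\|v_0\|_{\rX^0}^2.
\end{equation}
In the remainder of this section, $C_0$ denotes bounds that depend on the solution only through $\|v_0\|_{\rH^1}$.

\subsection{The pressure estimate}
Let $\rK$ be the completion of $\rH^1(0,1)$ in the norm
\[
 \|\phi\|_{\rK}^2=\int_0^1\bigl(r|\phi|^2+d|\phi'|^2\bigr)\dd z.
\]
The trace inequality on $(0,\frac12)$ and the bound $|\phi(z)-\phi(0)|\leq|\log d|^{1/2}\|\phi\|_{\rK}$ give
\begin{equation}\label{eq:K}
 |\phi(0)|^2\leq\varsigma\int_0^1d|\phi'|^2+C_\varsigma\int_0^1r|\phi|^2
 \ \text{ and }\ \|\sqrt r\,\phi\|_{\rL^\infty}\lesssim\|\phi\|_{\rK}.
\end{equation}
We shall twice use the multiplier
\[
 \mathcal J\phi=-r^{-1}(rd\phi')'=-d\phi''+(\alpha+1)\phi'.
\]
For $\phi\in\rH^2(0,1)$ with $\phi'(0)=\phi'(1)=0$, integration by parts yields
\begin{equation}\label{eq:J}
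 \begin{gathered}
 \int_0^1r\mathcal J\phi=0,\quad
 \int_0^1r\phi\,\mathcal J\bar\phi=\int_0^1rd|\phi'|^2,\quad
 -\operatorname{Re}\int_0^1\phi''\mathcal J\bar\phi=\int_0^1d|\phi''|^2,\\
 \operatorname{Re}\int_0^1\phi\,\mathcal J\bar\phi=\int_0^1d|\phi'|^2+\frac\alpha2\bigl(|\phi(1)|^2-|\phi(0)|^2\bigr)
 \geq\frac12\int_0^1d|\phi'|^2-C\int_0^1r|\phi|^2.
 \end{gathered}
\end{equation}
The last step uses \eqref{eq:K} and the favorable sign of the term at the vacuum boundary.

\begin{lem}[Uniform resolvent estimate]\label{lem:resolvent}
Let $\ell>0$ and $\tau\in\R$, and let $\phi\in\rH^2(0,1)$ be the solution of
\[
 -\nu\phi''+(\ell+i\tau r)\phi=r\ \text{ and }\ \phi'(0)=\phi'(1)=0.
\]
Then $0<\|\phi\|_{\rK}\leq C\,|\int_0^1r\phi\dd z|$, with $C$ independent of $\ell$ and $\tau$.
\end{lem}

\begin{proof}
Put $J=|\int_0^1r\phi|$. Multiplying by $\bar\phi$ and taking real and imaginary parts gives
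\[
 \ell\int_0^1|\phi|^2\leq J\ \text{ and }\ |\tau|\int_0^1r|\phi|^2\leq J.
\]
Integrating the equation, we obtain $\sigma^2\leq(\ell J)^{1/2}+|\tau|J$. Hence $(\ell+|\tau|)J\geq c$, and
\[
 \int_0^1r|\phi|^2\leq\frac{2J}{\ell+|\tau|}\lesssim J^2.
\]
Next we multiply by $\mathcal J\bar\phi$ and take the real part. By \eqref{eq:J}, the source and the term containing $\tau$ drop out, and the term containing $\nu$ is nonnegative. Thus $\operatorname{Re}\int_0^1\phi\,\mathcal J\bar\phi\leq0$, so that $\int_0^1d|\phi'|^2\lesssim\int_0^1r|\phi|^2\lesssim J^2$.
\end{proof}

\begin{lem}[Pressure estimate]\label{lem:pressure}
For every $T<T^*$, the pressure in \eqref{eq:anelastic} satisfies
\[
 \int_0^T\|\pi\|_{\rL^3(\T^2)}^2\dd t\lesssim\|v_0\|_{\rH^1}^2+\int_0^T\|v\|_{\rH^1}^2\|r^{1/3}v\|_3^2\dd t.
\]
\end{lem}

\begin{proof}
Let $F=-N(v,v)$ on $(0,T)$ and $F=0$ at other times. On $[0,T]$, we split $(v,\pi)$ into the solution $(v^1,\pi^1)$ of \eqref{eq:linear} with data $(v_0,0)$ and the solution $(v^2,\pi^2)$ with data $(0,F)$. Testing the first problem with $-\LH v^1$ and using \eqref{eq:pi} gives $\int_0^\infty|\pi^1|_1^2\lesssim\|v_0\|_{\rH^1}^2$.

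For the second problem, we define a functional $\mathcal G(x,t)$ on $\rH^1(0,1)$ by $\mathcal G\phi=\int_0^1rF\phi\dd z$. Since $(rw)_z=-r\dH v$,
\[
 \mathcal G\phi=-\int_0^1r(v\cdot\nH v+v\dH v)\phi\dd z+\int_0^1rwv\,\phi'\dd z.
\]
By \eqref{eq:K} and the first bound in \eqref{eq:I}, we have $\|\mathcal G\|_{\rK^*}\lesssim\|\sqrt r\,v\|_{\rL^2_z}\|\nH v\|_{\rL^2_z}$. Sobolev's embedding on $\T^2$ and H\"older's inequality therefore give
\begin{equation}\label{eq:G}
 \|\mathcal G\|_{\rH^{-2/3}(\T^2;\rK^*)}\lesssim\|\mathcal G\|_{\rL^{6/5}(\T^2;\rK^*)}\lesssim\|r^{1/3}v\|_3\|v\|_{\rH^1}.
\end{equation}

We extend $(v^2,\pi^2)$ by zero to $t<0$. Every horizontal mode $k\neq0$ decays exponentially for $t>T$, so we may take the Fourier transform in $(x,t)$, with dual variables $(k,\tau)$. The component $f=|k|^{-1}k\cdot\widehat{v^2}$ satisfies Neumann conditions and
\[
 -\nu f''+(\lambda|k|^2+i\tau r)f+i|k|r\widehat{\pi^2}=r\frac k{|k|}\cdot\widehat F
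 \ \text{ and }\ \int_0^1rf\dd z=0.
\]
We multiply by the function $\phi$ of Lemma~\ref{lem:resolvent} with $\ell=\lambda|k|^2$, without complex conjugation. After integration by parts, the terms containing $f$ sum to $\int_0^1rf=0$. Hence
\[
 i|k|\widehat{\pi^2}\int_0^1r\phi\dd z=\frac k{|k|}\cdot\widehat{\mathcal G}\phi,
 \ \text{ and so }\ |k||\widehat{\pi^2}|\lesssim\|\widehat{\mathcal G}\|_{\rK^*}.
\]
Plancherel's theorem yields $\int_\R|\pi^2|_{1/3}^2\lesssim\int_0^T\|\mathcal G\|_{\rH^{-2/3}(\T^2;\rK^*)}^2$. The claim follows from \eqref{eq:G} and $\rH^{1/3}(\T^2)\subset\rL^3(\T^2)$.
\end{proof}

\subsection{The critical Lebesgue estimate}\label{sec:L3}
We test \eqref{eq:anelastic} with $|v|v$. The following computation is the case $p=3$ of the $\rL^p$-dissipativity criterion of Cialdea and Maz'ya \cite{CM} for the planar Lam\'e operator. At a point where $v\neq0$, we rotate the horizontal axes so that $v=(|v|,0)$ and write $v_{ij}=\partial_{x_j}v_i$. The horizontal part of the integrand of $a(v,|v|v)$ equals
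\[
 |v|\bigl[\lambda(2v_{11}^2+v_{22}^2)+3\mu'v_{11}v_{22}+\mu(2v_{12}^2+v_{21}^2)\bigr].
\]
For almost every $z$, we have $\int_{\T^2}|v|\det\nH v\dd x=0$, because the integrand is the exterior derivative of $\frac13|v|(v_1\,\mathrm dv_2-v_2\,\mathrm dv_1)$. We may thus subtract $s(v_{11}v_{22}-v_{12}v_{21})$ in the bracket for any $s\in\R$. The resulting quadratic form is positive definite if
\[
 |3\mu'-s|<2\sqrt2\,\lambda\ \text{ and }\ |s|<2\sqrt2\,\mu.
\]
Such an $s$ exists when $3\mu'<2\sqrt2(2\mu+\mu')$, which is \eqref{eq:viscosity}. Since also $v_z\cdot(|v|v)_z\geq|v||v_z|^2$, we obtain $a(v,|v|v)\geq c\int_\Omega|v||\nabla v|^2$.

The transport terms vanish, and
\[
 |(\nH\pi,|v|v)_r|\lesssim\int_\Omega r|\pi||v||\nH v|
 \leq\Bigl(\int_\Omega|v||\nabla v|^2\Bigr)^{1/2}\|\pi\|_{\rL^3(\T^2)}\|r^{1/3}v\|_3^{1/2}.
\]
Consequently, $y=\|r^{1/3}v\|_3$ satisfies
\begin{equation}\label{eq:L3}
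 \ddt y^3+c\int_\Omega|v||\nabla v|^2\lesssim\|\pi\|_{\rL^3(\T^2)}^2\,y.
\end{equation}
Together with Lemma~\ref{lem:pressure}, this gives
\[
 y(T)^2\lesssim\|v_0\|_{\rH^1}^2+\int_0^T\|v\|_{\rH^1}^2y^2\dd t.
\]
Gronwall's inequality and \eqref{eq:energy0} show that $y\leq C_0$. Lemma~\ref{lem:pressure} and \eqref{eq:L3} then bound the time integral of $\int_\Omega|v||\nabla v|^2$. Finally, Sobolev's embedding and \eqref{eq:poincare}, applied to $|v|^{3/2}$, give
\[
 \|v\|_9^3\lesssim\int_\Omega|v||\nabla v|^2+y^3\ \text{ and }\ y^3\lesssim y\|v\|_{\rH^1}^2.
\]
We have proved the following bound.

\begin{lem}[Serrin bound]\label{lem:serrin}
It holds that $\int_0^{T^*}\|v\|_9^3\dd t\leq C_0$.
\end{lem}

\subsection{Higher order estimates}
We first estimate the weighted shear $\omega=\sqrt{rd}\,v_z$. Since $v_z|_{z=0}=0$, integration by parts gives the Hardy inequality $\int_0^1d^{\alpha-1}|v_z|^2\leq4\alpha^{-2}\int_0^1d^{\alpha+1}|v_{zz}|^2$. Hence
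\begin{equation}\label{eq:hardy}
 \|\omega\|_{\rH^1}\lesssim\|\sqrt d\,\nabla v_z\|_2.
\end{equation}
We multiply the momentum equation by $\mathcal Jv$ and apply \eqref{eq:J} to the components of $v$, $\nH v$ and $\dH v$. The pressure drops out, and the time derivative is justified by mollification in time. This gives
\[
 \frac12\ddt\|\omega\|_2^2+c\|\sqrt d\,\nabla v_z\|_2^2\leq C\|v\|_{\rH^1}^2-\int_\Omega rd\,\partial_zN(v,v)\cdot v_z.
\]
Put $\mathcal Hv=d^{-1}\mathcal Iv$. Then $w=d\dH\mathcal Hv$ and $w_z=\dH(\alpha\mathcal Hv-v)$. Integrating the transport terms by parts, we find
\[
 \int_\Omega rd\,\partial_zN(v,v)\cdot v_z
 =\int_\Omega rd\Bigl[(v_z\cdot\nH v)\cdot v_z+|v_z|^2\dH\bigl((\alpha+\tfrac12)\mathcal Hv-v\bigr)\Bigr].
\]
Since $|\mathcal Hv|\leq d^{-1}\int_z^1|v|$, Hardy's inequality gives $\|\mathcal Hv\|_9\lesssim\|v\|_9$. We move the horizontal derivatives onto $v_z$ and use \eqref{eq:hardy} and $\|f\|_{18/7}\leq\|f\|_2^{2/3}\|f\|_6^{1/3}$. The integral is then bounded by
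\[
 C\|v\|_9\|\omega\|_{18/7}\|\sqrt d\,\nabla v_z\|_2\lesssim\|v\|_9\|\omega\|_2^{2/3}\|\sqrt d\,\nabla v_z\|_2^{4/3}.
\]
Young's inequality yields $\ddt\|\omega\|_2^2+c\|\omega\|_{\rH^1}^2\lesssim\|v\|_{\rH^1}^2+\|v\|_9^3\|\omega\|_2^2$. By \eqref{eq:energy0} and Lemma~\ref{lem:serrin}, it follows that
\begin{equation}\label{eq:g}
 \int_0^{T^*}g\dd t\leq C_0,\quad\text{where }g=\|v\|_9^3+\|\omega\|_2^2\|\omega\|_{\rH^1}^2.
\end{equation}

Next we set $A_j=\|\sqrt r\,\nH^jv\|_2^2$ and $B_j=\|\nH^jv\|_{\rH^1}^2$ for $j=1,2$. Testing with $(-\LH)^jv$ gives
\[
 A_j'+cB_j\lesssim\|r\nH^{j-1}N(v,v)\|_2^2.
\]
The second bound in \eqref{eq:I} and Ladyzhenskaya's inequality imply
\begin{align*}
 \|r|v||\nH^jv|\|_2^2&\lesssim\|v\|_9^2A_j^{2/3}B_j^{1/3},\\
 \|r|\nH^{j-1}w||v_z|\|_2^2&\lesssim\|\sqrt r\,\nH^jv\|_{\rL^4_x\rL^2_z}^2\|\omega\|_{\rL^4_x\rL^2_z}^2
 \lesssim(A_jB_j)^{1/2}\|\omega\|_2\|\omega\|_{\rH^1}.
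\end{align*}
For $j=2$ there are two further terms, which satisfy
\[
 \|r|\nH v|^2\|_2^2+\|rw\nH v_z\|_2^2\lesssim\|\sqrt r\,\nH v\|_{\rL^4_x\rL^2_z}^2\|\nH v\|_{\rL^4_x\rH^1_z}^2
 \lesssim(A_1A_2B_1B_2)^{1/2}.
\]
By Young's inequality, we arrive at
\begin{equation}\label{eq:AB}
 A_1'+cB_1\lesssim gA_1\ \text{ and }\ A_2'+cB_2\lesssim(g+A_1B_1)A_2.
\end{equation}
In the same way,
\begin{equation}\label{eq:NH2}
 \|N(v,v)\|_{\rX^0}^2\lesssim\|v\|_9^2\|v\|_{\rH^1}^{4/3}\|v\|_{\rH^2}^{2/3}+(A_1B_1)^{1/2}\|v\|_{\rH^1}\|v\|_{\rH^2}.
\end{equation}
Testing with $v_t$ and using \eqref{eq:elliptic}, we therefore obtain
\begin{equation}\label{eq:H1}
 \ddt a(v,v)+c\bigl(\|v_t\|_{\rX^0}^2+\|v\|_{\rH^2}^2\bigr)\lesssim(g+A_1B_1)\,a(v,v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:anelastic}]
Let first $v_0\in\rV\cap\rX^3$. By \eqref{eq:g} and \eqref{eq:AB}, we have $\int_0^{T^*}A_1B_1\leq C_0$, and $\int_0^{T^*}\|v\|_{\rY^2}^2$ is bounded in terms of $\|v_0\|_{\rH^1}+\|v_0\|_{\rX^2}$. Moreover, \eqref{eq:N} gives
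\[
 \ddt\|v\|_{\rX^3}^2+c\|v\|_{\rY^3}^2\lesssim\|v\|_{\rY^2}^2\|v\|_{\rX^3}^2.
\]
This proves $T^*=\infty$ and \eqref{eq:anelastic-high}. Since $a(v,v)$ is equivalent to $\|v\|_{\rH^1}^2$, the decay estimate follows from \eqref{eq:H1}.

For general $v_0\in\rV$, we approximate $v_0$ by horizontal Fourier truncations. The bounds from \eqref{eq:H1} and \eqref{eq:NH2} are uniform. By the Aubin-Lions lemma, a subsequence converges in $\rL^2(0,T;\rH^1)$ for every $T$, and the limit is a strong solution with the same bounds.

The difference $e=v_1-v_2$ of two strong solutions satisfies $\frac12\ddt\|e\|_{\rX^0}^2+a(e,e)=-(N(e,v_2),e)_r$. By \eqref{eq:I} and Ladyzhenskaya's inequality, the right-hand side is at most
\[
 C\|v_2\|_{\rH^2}\|e\|_{\rX^0}\|e\|_{\rH^1}+C\|v_2\|_{\rH^1}^{1/2}\|v_2\|_{\rH^2}^{1/2}\|e\|_{\rX^0}^{1/2}\|e\|_{\rH^1}^{3/2}.
\]
Young's and Gronwall's inequalities give uniqueness.
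\end{proof}

\section{Uniform estimates for the transformed problem}\label{sec:uniform}

From now on, $1<\gamma<3$.

\subsection{The regularized problem}
For $0\leq\delta\leq\eps$, we set $U=V-\delta(\alpha+1)\nH h$ and consider
\begin{equation}\label{eq:regularized}
 \left\{\begin{aligned}
 h_t+\av U\cdot\nH h+\sigma^2\dH\av V&=\delta\LH h,\\
 (V_t+U\cdot\nH V+WV_z+\eps^{-2}H\nH h,\varphi)_r+a(V,\varphi)+b_h(V,\varphi)&=0,
 \end{aligned}\right.
\end{equation}
with $W$ given by \eqref{eq:W}. This is the artificial mass diffusion of \cite{FNP}, and $\delta=0$ gives \eqref{eq:transformed}. Below, $\theta\in(0,1]$ is a sufficiently small constant depending only on $\gamma$ and the viscosities.

\begin{lem}\label{lem:local}
Let $\delta>0$, $V_0\in\rX^3$ and $h_0\in\rH^4$ with $|h_0|_3<\theta$. Then \eqref{eq:regularized} has a solution with $|h|_3<\theta$ on an interval $[0,T^*)$ such that, for $T<T^*$,
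\[
 h\in\rC([0,T];\rH^4)\cap\rL^2(0,T;\rH^5)\ \text{ and }\ V\in\rC([0,T];\rX^3)\cap\rL^2(0,T;\rY^3).
\]
If $T^*<\infty$, then $\sup_{t<T^*}|h|_3=\theta$ or $\sup_{t<T^*}|h|_4+\int_0^{T^*}\|V\|_{\rY^3}^2=\infty$.
\end{lem}

\begin{proof}
In the norms of $\rH^3,\rH^4,\rH^5,\rX^3$ and $\rY^3$, we replace one factor $\Lambda$ by $(1-L^{-2}\LH)^{1/2}$ with $L\geq1$. The new norms are equivalent to the old ones, and the constant in the algebra property of $\rH^3$ is independent of $L$. For large $L$, the new $\rH^4$ norm of $h_0$ is less than $2\theta$. We use these norms in this proof and take $T\leq1$.

Let $\|\bar h\|_{\rL^\infty\rH^4}\leq3\theta$ and $\|\bar V\|_{\rL^2\rY^3}\leq\varsigma\leq1$. We keep the terms $(V_t,\varphi)_r+a(V,\varphi)$ and $h_t-\delta\LH h+\sigma^2\dH\av V$, evaluate all others at $(\bar h,\bar V)$, and solve first for $V$ and then for $h$. The source for $h$ lies in $\rL^2\rH^3$. The convective and pressure terms lie in $\rL^1\rX^3$, and $\varphi\mapsto b_{\bar h}(\bar V,\Lambda^6\varphi)$ lies in $\rL^2(\rY^3)^*$. The linear energy estimates give the stated regularity and
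\[
 \|V\|_{\rL^2\rY^3}\leq C(\theta+\varsigma)\varsigma+o(1)\ \text{ and }\ \|h\|_{\rL^\infty\rH^4}\leq2\theta+C_\delta\varsigma+o(1)
 \quad\text{as }T\to0.
\]
Differences, marked by a prime and measured in the same norms, satisfy
\[
 \|V'\|\leq C(\theta+\varsigma)\|\bar V'\|+C_\eps(\varsigma+\sqrt T)\|\bar h'\|
 \ \text{ and }\
 \|h'\|\leq C_\delta\bigl(\|V'\|+\|\bar V'\|+(\varsigma+\sqrt T)\|\bar h'\|\bigr).
\]
We choose $C\theta\leq\frac18$, then $\varsigma$ small, and then $T$ small. The map preserves the given set and is a contraction for $\|V\|+(8C_\delta)^{-1}\|h\|$. We extend its fixed point to a maximal interval on which $|h|_3<\theta$. If $T^*<\infty$ and neither alternative holds, the sources belong to the above spaces on $(0,T^*)$. The solution then has a limit in $\rH^4\times\rX^3$ at $T^*$ and can be continued.
\end{proof}

Consider a solution with $\delta\geq0$ and $|h|_3\leq\theta$ whose data satisfy Assumption~\ref{asu:data}. The first equation in \eqref{eq:regularized} and \eqref{eq:W} give
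\[
 m_t+\dH(m\av V)=\delta\LH m\ \text{ and }\ (mr)_t+\dH(mrU)+(mrW)_z=0.
\]
Testing momentum with $m$ times a constant vector, we see that
\begin{equation}\label{eq:conservation}
 \int_{\T^2}m=1\ \text{ and }\ \int_\Omega mrV=0.
\end{equation}
Let $\Phi(m)=\int_1^m(s^{\sigma^2}-1)\dd s$, so that $0\leq\Phi(m)\lesssim h^2$ and $\Phi'(m)=H-1$. Testing with $mV$ yields
\[
 \ddt\Bigl(\frac12\int_\Omega mr|V|^2+\frac{\sigma^2}{\eps^2}\int_{\T^2}\Phi(m)\Bigr)+a_h(V,V)
 =-\frac{\delta\sigma^2}{\eps^2}\int_{\T^2}\nH m\cdot\nH H\leq0.
\]
For small $\theta$, we have $a_h(V,V)\geq c\|\nabla V\|_2^2$. Hence, on the interval of existence,
\begin{equation}\label{eq:physical-energy}
 \int_0^t\|\nabla V\|_2^2\dd\tau\lesssim R^2.
\end{equation}
By \eqref{eq:conservation}, $\eta$ has a zero and $|\int_\Omega rV|\lesssim\theta\|V\|_2$. With \eqref{eq:poincare}, this gives
\begin{equation}\label{eq:coercive}
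 |\eta|_4\lesssim|\nH\eta|_3\ \text{ and }\ \|V\|_{\rY^3}^2\lesssim a(\Lambda^3V,\Lambda^3V).
\end{equation}

\subsection{The height identity}
By \eqref{eq:b}, we need $h\in\rH^4$, whereas the term $\dH\av V$ in the height equation is only in $\rH^3$. To recover this derivative, we take $\varphi=H^\alpha r\psi(x)$ in \eqref{eq:regularized}. This is allowed because $r'\in\rL^2(0,1)$. The viscous contribution is
\[
 a_h(V,r\psi/H)=\int_\Omega\Bigl[S(\nH^hV):\bigl(r\nH\psi-(zr)'\psi\otimes\nH h\bigr)+\nu H^{-2}r'V_z\cdot\psi\Bigr].
\]
We define
\[
 M=H^\alpha\int_0^1r^2V\dd z,\quad
 \mathbf b=\int_0^1(zr)'V\dd z,\quad
 \mathbf c=\av U-\mathbf b
 \ \text{ and }\ \mathbf A=\int_0^1r\nH^hV\dd z.
\]
Since $zr$ vanishes at both ends, $\mathbf A=\sigma^2\nH\av V+\mathbf b\otimes\nH h$. The height equation therefore reads
\[
 \tr\mathbf A=-(h_t+\mathbf c\cdot\nH h-\delta\LH h).
\]
Moreover,
\[
 \dH S(\mathbf A)=\lambda\nH\tr\mathbf A+\mu\dH(\mathbf A-\mathbf A^\top)+2\mu\bigl(\dH\mathbf A^\top-\nH\tr\mathbf A\bigr).
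\]
In the last bracket, all second derivatives cancel and $(\dH\mathbf b)\nH h-(\nH\mathbf b)^\top\nH h$ remains. We thus obtain, for every $\delta\geq0$,
\begin{equation}\label{eq:height-identity}
 \lambda\nH(h_t+\mathbf c\cdot\nH h-\delta\LH h)+M_t+\frac{m\nH h}{(2\alpha+1)\eps^2}=G+\mu\dH(\mathbf A-\mathbf A^\top),
\end{equation}
where
\begin{align*}
 G={}&\alpha h_tM-H^\alpha\int_0^1r^2(U\cdot\nH V+WV_z)\dd z\\
 &+\int_0^1\bigl[(zr)'S(\nH^hV)\nH h-\nu H^{-2}r'V_z\bigr]\dd z
 +2\mu\bigl((\dH\mathbf b)\nH h-(\nH\mathbf b)^\top\nH h\bigr).
\end{align*}
The last term in \eqref{eq:height-identity} is divergence free, and $G$ contains only first derivatives of $h$ and $V$.

\subsection{The tame energy estimate}
For $j=2,3$, we define
\[
 E=\|V\|_{\rX^3}^2+|\eta|_3^2+|\nH h|_3^2,\quad
 D_j=\|V\|_{\rY^j}^2+|\eta|_{j+1}^2+\delta|\LH h|_j^2
 \ \text{ and }\ \Gamma=(D_2D_3E)^{1/2}+D_2E.
\]
Consider the solution of Lemma~\ref{lem:local} with data satisfying Assumption~\ref{asu:data}. We shall use
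\[
 |h|_3^2\leq\min\{\theta^2,D_2\},\quad |h|_4^2\lesssim\min\{E,\eps^2D_3\},\quad
 \|U\|_{\rY^j}^2\lesssim D_j\ \text{ and }\ |\av U|_3^2\lesssim E.
\]
The product estimate, \eqref{eq:I} and \eqref{eq:W} give
\begin{equation}\label{eq:convective}
 \|U\cdot\nH V+WV_z\|_{\rX^3}+|\av U\cdot\nH\eta|_3+|\eps^{-1}(H-1)\nH\eta|_3\lesssim(D_2D_3)^{1/2}+D_2E^{1/2}.
\end{equation}
We test momentum with $\Lambda^6V$ and the height equation, divided by $\eps$, with $\Lambda^6\eta$. The singular terms cancel, because $(\nH\eta,\Lambda^6V)_r=-\sigma^2(\eta,\dH\av V)_3$. By \eqref{eq:b}, \eqref{eq:coercive} and \eqref{eq:convective}, we obtain for small $\theta$
\begin{equation}\label{eq:first-energy}
 \ddt\bigl(\|V\|_{\rX^3}^2+|\eta|_3^2\bigr)+c\|V\|_{\rY^3}^2\lesssim\Gamma.
\end{equation}

Next we pair \eqref{eq:height-identity} with $\nH h$ in $\rH^3$. This gives
\begin{align*}
 &\ddt\Bigl(\frac\lambda2|\nH h|_3^2+(M,\nH h)_3\Bigr)+\lambda\delta|\LH h|_3^2+\frac{(m\nH\eta,\nH\eta)_3}{2\alpha+1}\\
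 &\qquad=-(\dH M,h_t)_3-\lambda\bigl(\nH(\mathbf c\cdot\nH h),\nH h\bigr)_3+(G,\nH h)_3.
\end{align*}
Both energy identities are justified by horizontal Fourier truncation and the regularity in Lemma~\ref{lem:local}. Since $|m-1|_3\lesssim\theta$, the last term on the left is at least $c|\eta|_4^2$. For the first term on the right, we have
\begin{equation}\label{eq:ht}
 |M|_4\lesssim\|V\|_{\rY^3}+(D_2E)^{1/2}\ \text{ and }\ |h_t|_3\lesssim\|V\|_{\rY^3}+\delta|\LH h|_3+(D_2E)^{1/2}.
\end{equation}
It is therefore at most $\frac\lambda2\delta|\LH h|_3^2+C\|V\|_{\rY^3}^2+C\Gamma$. In the second term, we integrate the leading part by parts and use the usual commutator estimate. Since $|\mathbf c|_{j+1}^2\lesssim D_j$, this term is bounded by
\[
 C\bigl(|\mathbf c|_3|h|_4+|\mathbf c|_4|h|_3\bigr)|h|_4\lesssim\Gamma.
\]
For the third term, we note that $|M|_3\lesssim\|V\|_{\rX^3}\lesssim D_2^{1/2}$. By \eqref{eq:convective} and \eqref{eq:ht}, the first line in the definition of $G$ is bounded in $\rH^3$ by $C(D_2D_3)^{1/2}+CD_2E^{1/2}$. The second line is bounded by $CD_3^{1/2}+C(D_2E)^{1/2}$. Hence $|(G,\nH h)_3|\lesssim\eps D_3+\Gamma$, and
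\begin{equation}\label{eq:second-energy}
 \ddt\Bigl(\frac\lambda2|\nH h|_3^2+(M,\nH h)_3\Bigr)+c\bigl(|\eta|_4^2+\delta|\LH h|_3^2\bigr)\lesssim\|V\|_{\rY^3}^2+\eps D_3+\Gamma.
\end{equation}

We add a small multiple of \eqref{eq:second-energy} to \eqref{eq:first-energy}. The resulting functional $\mathcal E$ is equivalent to $E$, because $|M|_3\lesssim\|V\|_{\rX^3}$. For small $\eps$, Young's inequality gives $\mathcal E'+cD_3\leq CD_2\mathcal E$. Since $E\lesssim D_3$, we arrive at the following estimate.

\begin{lem}[Tame energy estimate]\label{lem:tame}
There are $\eps_1,\beta,C>0$, independent of $R$, such that for $0<\delta\leq\eps\leq\eps_1$ and $t<T^*$,
\[
 e^{\beta t}E(t)+\int_0^te^{\beta\tau}D_3\dd\tau\leq CR^2\exp\Bigl(C\int_0^tD_2\dd\tau\Bigr).
\]
\end{lem}

\subsection{The low Mach number limit}
It remains to bound the exponent in Lemma~\ref{lem:tame}. The essential point in the next statement is that $K(R)$ does not depend on the bound assumed in \eqref{eq:assumed}.

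\begin{prop}\label{prop:limit}
Let $\eps_n\to0$, $0\leq\delta_n\leq\eps_n$ and $T_n\to T_*<\infty$. Let $(\eta^n,V^n)$ solve \eqref{eq:regularized} on $[0,T_n]$ with data satisfying Assumption~\ref{asu:data}, and suppose that
\begin{equation}\label{eq:assumed}
 \sup_n\Bigl(\sup_{[0,T_n]}E+\int_0^{T_n}D_3\dd t\Bigr)<\infty.
\end{equation}
Assume that $\PP V_0^n\to v_0$ in $\rX^0$, and let $v$ be the corresponding solution of \eqref{eq:anelastic}. Then the following hold.
\begin{enumerate}
\item The norm of $\PP V^n-v$ in $\rL^\infty(0,T_n;\rX^2)\cap\rL^2(0,T_n;\rY^2)$ tends to zero.
\item $\limsup_n\int_0^{T_n}D_2\dd t\leq K(R)$, where $K(R)$ depends only on $R$, $\gamma$ and the viscosities.
\item If $(\eta_0^n,\QQ V_0^n)\to0$ in $\rL^2$, then the norm of $(\eta^n,\QQ V^n)$ in $\rL^\infty(0,T_n;\rH^2)\cap\rL^2(0,T_n;\rH^3)$ tends to zero.
\end{enumerate}
\end{prop}

\begin{proof}
The limit $v_0$ lies in $\rV\cap\rX^3$ with norm at most $CR$, and $\int_\Omega rv_0=0$. Thus Theorem~\ref{thm:anelastic} applies. It suffices to prove the claims along a subsequence of any given subsequence. We drop the index $n$ where possible and write $u=\PP V$ and $q=\QQ V$. By \eqref{eq:assumed}, we have $|h|_3=O(\eps)$. Since $q$ is a gradient independent of $z$, the bounds \eqref{eq:I} and \eqref{eq:b} turn \eqref{eq:regularized} into
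\begin{equation}\label{eq:split}
 \left\{\begin{aligned}
 \eta_t+\eps^{-1}\sigma^2\dH q&=-(\av u+q)\cdot\nH\eta+O(\eps),\\
 (V_t+\eps^{-1}\nH\eta,\varphi)_r+a(V,\varphi)&=-\bigl(F+\tfrac12\nH(|q|^2+\eta^2),\varphi\bigr)_r+O(\eps),
 \end{aligned}\right.
\end{equation}
where $F=N(u,u)+q\cdot\nH u+u\cdot\nH q$. The errors are measured in $\rL^2(0,T_n;\rL^2(\T^2))$ and $\rL^2(0,T_n;(\rH^1(\Omega)^2)^*)$, respectively. By \eqref{eq:N}, $F$ is bounded in $\rL^2(0,T_n;\rX^0)$.

\emph{Step 1: the slow part.}
For $\varphi\in\rV$, the gradients drop out of the second equation, so $u_t$ is bounded in $\rL^2(0,T_n;\rV^*)$. Let $T<T_*$. By the Aubin-Lions lemma and interpolation, a subsequence of $u^n$ converges strongly in $\rL^2(0,T;\rX^2)$ and weakly in $\rL^2(0,T;\rY^3)$. The first equation shows that $q^n\rightharpoonup0$. By \eqref{eq:I}, $\sqrt r\,\mathcal I\dH u^n$ converges strongly in $\rL^2$. Hence every product in $F$ has a strongly convergent factor, and the limit solves \eqref{eq:anelastic} with initial value $v_0$. It is strong by \eqref{eq:N}, so it equals $v$.

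The difference $e=u^n-v$ is bounded in $\rL^\infty(0,T_n;\rX^3)\cap\rL^2(0,T_n;\rY^3)$. As $T<T_*$ was arbitrary, $\int_0^{T_n}\|e\|_{\rX^0}^2\to0$. This also holds if $T_*=0$. By \eqref{eq:poincare}, it follows that $\int_0^{T_n}\|e\|_2^2\to0$. Now
\[
 \frac12\ddt\|e\|_{\rX^0}^2+a(e,e)=-a(q,e)-(F-N(v,v),e)_r+O(\eps)\|e\|_{\rH^1}
\]
and $|a(q,e)|\lesssim|q|_2\|e\|_2$. The right-hand side thus tends to zero in $\rL^1(0,T_n)$. This gives $e\to0$ in $\rL^\infty\rX^0\cap\rL^2\rY^0$, and (i) follows by interpolation.

\emph{Step 2: the acoustic part.}
For $k\in2\pi\mathbb Z^2\setminus\{0\}$, we write the Fourier coefficient of $q$ as $q_kk/|k|$ and define the filtered amplitudes
\[
 \xi_k^{\pm,n}=e^{\pm i\sigma|k|t/\eps}(\widehat\eta_k\pm\sigma q_k).
\]
The mean of $\eta$ is $O(\eps)$ by \eqref{eq:conservation}. Taking $\varphi=e^{-ik\cdot x}k/|k|$ in \eqref{eq:split}, we find for fixed $k$
\[
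 \partial_t\xi_k^{\pm,n}=e^{\pm i\sigma|k|t/\eps}\Bigl(\mp\frac\lambda\sigma|k|^2q_k\mp f_k-\mathcal B_k^\pm\Bigr)+O(\eps),
\]
where $f_k$ and $\mathcal B_k^\pm$ are the $k$-th Fourier coefficients of
\begin{gather*}
 \frac k{|k|}\cdot\Bigl(\frac\lambda\sigma|k|^2\int_0^1u\dd z+\sigma\av{N(u,u)}\Bigr)\quad\text{and}\\
 (\av u+q)\cdot\nH\eta\pm\sigma\frac k{|k|}\cdot\Bigl(q\cdot\nH\av u+\av u\cdot\nH q+\frac12\nH(|q|^2+\eta^2)\Bigr).
\end{gather*}
The right-hand side is bounded in $\rL^2(0,T_n)$. We extend $\xi_k^{\pm,n}$ by its final value to $t>T_n$. By the Arzel\`a-Ascoli theorem, a diagonal subsequence converges uniformly in $t$, for every $k$, to a limit $\xi_k^\pm$. We write $\xi_k=(\xi_k^+,\xi_k^-)$, $\xi_0=0$ and $[\xi]_s^2=\sum_k|k|^{2s}|\xi_k|^2$. By \eqref{eq:assumed}, $[\xi]_3$ is bounded.

We express $\widehat\eta_l$ and $q_l$ through $\xi_l^{\pm,n}$ and pass to the limit. By (i), $f_k$ converges in $\rL^1(0,T_n)$, so its contribution vanishes by the Riemann-Lebesgue lemma. For the same reason, the first term converges weakly to $-\kappa|k|^2\xi_k^\pm$, where $\kappa=\lambda/(2\sigma^2)$. Up to $O(\eps)$, the contribution of $\mathcal B_k^\pm$ is a sum over $l+j=k$ of terms
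\[
 e^{i\sigma t(\pm|k|\pm|l|)/\eps}\,\xi_l^{\pm,n}\av{\widehat u_j}
 \ \text{ and }\
 e^{i\sigma t(\pm|k|\pm|l|\pm|j|)/\eps}\,\xi_l^{\pm,n}\xi_j^{\pm,n},
\]
with various choices of signs and with coefficients of size $O(|l|+|j|)$ independent of $n$. The sums converge uniformly in $n$ and $t$ by \eqref{eq:assumed}. Only terms with zero phase survive. For those of the second kind, this means equality in a triangle inequality, so $l$ and $j$ are parallel. Consequently, on $(0,T_*)$,
\[
 \bigl|\partial_t\xi_k+\kappa|k|^2\xi_k\bigr|\lesssim\mathcal R_k
 :=\sum_{l+j=k}(|l|+|j|)|\xi_l||\av{\widehat v_j}|+\sum_{l+j=k,\ l\parallel j}(|l|+|j|)|\xi_l||\xi_j|.
\]

We have $|k|(|l|+|j|)\lesssim|l|^2+|j|^2$. On each line through the origin, the Cauchy-Schwarz inequality gives $\sum_j|\xi_j|\lesssim[\xi]_1$, with a constant independent of the line. We apply Young's convolution inequality on the lattice to the first sum, and on each line to the second. This yields
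\[
 \Bigl(\sum_k|k|^2\mathcal R_k^2\Bigr)^{1/2}\lesssim\bigl(|\av v|_2+[\xi]_1\bigr)[\xi]_2,
\]
and hence
\begin{equation}\label{eq:acoustic}
 \ddt[\xi]_2^2+\kappa[\xi]_3^2\lesssim\bigl(\|v\|_{\rY^2}^2+[\xi]_1^2\bigr)[\xi]_2^2.
\end{equation}
The Riemann-Lebesgue lemma also gives $4\sigma^2\int_0^{T_n}|q_k|^2\to\int_0^{T_*}|\xi_k|^2$. Since $\sum_k|k|^2|q_k|^2\lesssim\|\nabla V\|_2^2$, the physical energy estimate \eqref{eq:physical-energy} and Fatou's lemma imply
\[
 \int_0^{T_*}[\xi]_1^2\dd t\lesssim R^2.
\]
Combining this with \eqref{eq:anelastic-high} and \eqref{eq:acoustic}, we obtain
\begin{equation}\label{eq:acoustic-bound}
 \sup_{[0,T_*]}[\xi]_2^2+\int_0^{T_*}[\xi]_3^2\dd t\leq C(R)[\xi(0)]_2^2,\quad\text{where }[\xi(0)]_2\lesssim R.
\end{equation}

\emph{Step 3: conclusion.}
By \eqref{eq:assumed}, the modes $|k|>L$ contribute $O(L^{-2})$ to $\sup_t[\xi^n]_2^2$ and to $\int_0^{T_n}[\xi^n]_3^2$, uniformly in $n$. These quantities therefore converge to those on the left of \eqref{eq:acoustic-bound}. This proves (iii), where $\xi(0)=0$. Finally,
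\[
 D_2\lesssim\|u\|_{\rY^2}^2+[\xi^n]_3^2+\Bigl|\int_{\T^2}\eta\Bigr|^2+\eps^3D_3.
\]
The last two terms vanish in the limit, so (ii) follows from (i), \eqref{eq:anelastic-high} and \eqref{eq:acoustic-bound}.
\end{proof}

\section{Global existence and uniqueness}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Global regularized solutions.}
Let $K=K(R)$. We claim that there is $\eps_0\leq\eps_1$ with $\eps_0R<\theta$ such that, for $0<\delta\leq\eps\leq\eps_0$ and all data satisfying Assumption~\ref{asu:data}, the solution of Lemma~\ref{lem:local} obeys
\begin{equation}\label{eq:claim}
 \int_0^{T^*}D_2\dd t\leq K+1.
\end{equation}
Otherwise, there are solutions with $\eps_n\to0$ and times $t_n<T_n^*$ at which $\int_0^{t_n}D_2=K+1$. By Lemma~\ref{lem:tame}, they satisfy \eqref{eq:assumed} on $[0,t_n]$. Choose $T$ with $CR^2e^{C(K+1)}e^{-\beta T}\leq\frac12$, and put $T_n=\min\{t_n,T\}$. Since $D_2\leq D_3$, the same lemma gives
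\[
 \int_0^{T_n}D_2\dd t\geq K+\tfrac12.
\]
Along a subsequence, $T_n$ converges, and $\PP V_0^n$ converges in $\rX^0$ because it is bounded in $\rH^1(\Omega)^2$. This contradicts Proposition~\ref{prop:limit}(ii) and proves \eqref{eq:claim}.

Lemma~\ref{lem:tame} now yields
\begin{equation}\label{eq:global}
 e^{\beta t}E(t)+\int_0^te^{\beta\tau}D_3\dd\tau\leq C_R\quad\text{for }t<T^*.
\end{equation}
After decreasing $\eps_0$, we have $|h|_3\leq\eps C_R^{1/2}\leq\theta/2$. Lemma~\ref{lem:local} then shows that $T^*=\infty$.

\emph{Removal of the regularization.}
We fix $\eps\leq\eps_0$ and $T<\infty$ and let $\delta\to0$. By \eqref{eq:global}, \eqref{eq:ht} and the momentum equation, $h_t$ is bounded in $\rL^2(0,T;\rH^3)$ and $rV_t$ is bounded in $\rL^2(0,T;(\rH^1(\Omega)^2)^*)$. Along a subsequence, $h$ converges in $\rC([0,T];\rH^3)$, and $V$ converges strongly in $\rL^2(0,T;\rX^2)$ and weakly in $\rL^2(0,T;\rY^3)$. The coefficients of $b_h$ converge uniformly, and $\sqrt r\,W$ converges strongly in $\rL^2$ by \eqref{eq:I}. A diagonal argument gives a global solution of \eqref{eq:transformed}, and \eqref{eq:main} follows from \eqref{eq:global} by lower semicontinuity.

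\emph{Regularity.}
The velocity solves the linear problem
\[
 (mV_t,\varphi)_r+a_h(V,\varphi)=(mf,\varphi)_r,\quad f=-V\cdot\nH V-WV_z-\eps^{-2}H\nH h.
\]
Here $f\in\rL^2(0,T;\rX^0)$ by \eqref{eq:I} and \eqref{eq:N}. The form $a_h$ is symmetric, and its time derivative satisfies $|(\partial_ta_h)(V,V)|\lesssim|h_t|_3a_h(V,V)$ with $|h_t|_3\in\rL^2(0,T)$. Since $V_0\in\rH^1(\Omega)^2$, testing Galerkin approximations with their time derivatives produces a solution in $\rH^1(0,T;\rX^0)\cap\rL^\infty(0,T;\rH^1)$. It equals $V$ by the energy estimate for this linear problem.

The equation and $V\in\rL^2(0,T;\rY^3)$ now show that the vertical flux
\[
 \nu H^{-1}V_z-zHS(\nH^hV)\nH h
\]
has a $z$-derivative in $\rL^2((0,T)\times\Omega)$ and vanishes at $z=0,1$. The matrix multiplying $V_z$ in this flux is
\[
 \nu H^{-1}I_2+z^2H\bigl(\mu|\nH h|^2I_2+\mu'\nH h\otimes\nH h\bigr),
\]
which is positive definite. Hence $V\in\rL^2(0,T;\rH^2(\Omega)^2)$. Reversing the change of variables gives a strong solution of \eqref{eq:physical} and \eqref{eq:boundary}.

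\emph{Uniqueness.}
Let $(h_1,V_1)$ be the solution just constructed and $(h_2,V_2)$ another strong solution that agrees with it at some time. By continuity, $|h_2|_3\leq\theta$ on a subsequent interval, and it suffices to prove equality there. We write $\check f=f_1-f_2$ for differences and set
\[
 e=\|\check V\|_{\rX^0}^2+|\check h|_1^2\ \text{ and }\ g=1+\|V_1\|_{\rY^3}+\|V_2\|_{\rY^3}\in\rL^2_t.
\]
Constants may now depend on $\eps$ and on the norms of both solutions in $\rL^\infty_t(\rH^4\times\rX^3)$. The functions $h_i$ have two bounded horizontal derivatives. The norms of $V_i$, $\nH V_i$ and $W_i$ in $\rL^\infty(\Omega)$, and of $\partial_zV_i$ in $\rL^\infty_x\rL^2_z$, are at most $Cg$. It follows that
\begin{gather*}
 |\check M|_0\lesssim\|\check V\|_{\rX^0}+|\check h|_0,\qquad
 |(b_{h_1}-b_{h_2})(V_2,\check V)|\lesssim g\sqrt e\,\|\check V\|_{\rH^1},\\
 |\check h_t|_0+|\check M|_1+|\check{\mathbf c}|_1+\|\check W\|_{\rL^2_x\rL^\infty_z}\lesssim\|\check V\|_{\rH^1}+g\sqrt e,\qquad
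 \|\check f\|_{\rX^0}+|\check G|_0\lesssim g\|\check V\|_{\rH^1}+g^2\sqrt e,
\end{gather*}
where $f$ is the source from the previous step. Testing the difference of the systems \eqref{eq:transformed} with $(\check h,\check V)$ and using \eqref{eq:b} gives
\[
 \ddt\bigl(\|\check V\|_{\rX^0}^2+|\check h|_0^2\bigr)+c\|\check V\|_{\rH^1}^2\lesssim g^2e.
\]
We also pair the difference of the identities \eqref{eq:height-identity} with $\nH\check h$ in $\rL^2(\T^2)$. The transport term is the gradient of $\mathbf c_1\cdot\nH\check h+\check{\mathbf c}\cdot\nH h_2$, and its first part contributes at most $Cge$ after integration by parts. Therefore
\[
 \ddt\Bigl(\frac\lambda2|\nH\check h|_0^2+(\check M,\nH\check h)_0\Bigr)\lesssim\|\check V\|_{\rH^1}^2+g^2e.
\]
Adding a small multiple of this inequality to the preceding one gives a Gronwall inequality for a functional equivalent to $e$. Thus $e=0$.
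\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:main}, Proposition~\ref{prop:limit} applies with $\delta_n=0$ and $T_n=T$, for every $T<\infty$ and every sequence $\eps_n\to0$. Parts (i) and (iii) give the strong convergences on $[0,T]$. The contributions of $[T,\infty)$ are small uniformly in $\eps$ for large $T$, by \eqref{eq:main}, Theorem~\ref{thm:anelastic} and interpolation. Finally, multiplying \eqref{eq:split} by $\eps$ shows that $\dH\QQ V^\eps$ and $\nH\eta^\eps$ tend to zero in distributions. The mean of $\eta^\eps$ is $O(\eps)$, so the weak convergence follows from \eqref{eq:main}.
\end{proof}

\end{document}
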